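# Linear-Time Searching in Multidimensional Monge Arrays and Cyclic Sequential Quantization

Claude

*Autonomous unpublished manuscript*

**Abstract**—The SMAWK algorithm finds the row minima of a Monge matrix in linear time. For a Monge array of dimension $d\ge3$ and side $n$, the best bound known for the corresponding plane minima problem has been $O(n\log^{d-2}n)$ since 1988. We give a randomized algorithm that is always exact and has expected complexity $O(n)$ for every fixed $d$, which is optimal. We then reduce its dependence on $d$ for arrays that are cyclic sums of Monge matrices. As a result, under the quadrangle inequality, an optimal $k$-level sequential quantizer of $n$ symbols on a circle can be designed in $O(kn)$ expected time. Finally, we find a maximum-perimeter $k$-gon on the vertices of a convex $n$-gon within the same bound. This is linear for every fixed $k$, whereas the previous bound was $O(n\log n)$ even for triangles.

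**Index Terms**—Dynamic programming, extremal polygon, Monge array, quadrangle inequality, random sampling, sequential quantizer.

## I. Introduction

Consider an array
$$F:V_1\times V_2\times\cdots\times V_d\to\mathbb R,$$
where $d\ge2$ and $V_t$ is an ordered set of $n_t\ge1$ elements. The array is *Monge* if
$$F(a\wedge b)+F(a\vee b)\le F(a)+F(b)\tag{1}$$
for all points $a,b$, where $\wedge$ and $\vee$ are the coordinate-wise minimum and maximum. Equivalently, $F$ is a submodular function on a grid. We call the elements of $V_1$ *rows*. The *plane minima problem* asks, for every row $x$, for a minimizer of $F$ among the points with first coordinate $x$. Its solution also gives the global minimum of $F$.

For $d=2$, condition (1) is the quadrangle inequality (QI), and the SMAWK algorithm [1] solves the problem in linear time. He, Cai, Song, and Mei [2] used this to accelerate dynamic programming (DP) for sequential quantizers, which partition an ordered alphabet into intervals. They exploit the QI in two ways. It makes each DP stage a SMAWK search, and, following Yao [3], it confines an optimal threshold between the thresholds of neighboring subproblems.

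For $d\ge3$, Aggarwal and Park [4], [5] combined SMAWK with bisection. They obtained complexity $O(n\log^{d-2}n)$ for fixed $d$ and side $n$. To our knowledge this has not been improved, with or without randomization, and it has remained open whether linear time is possible even for $d=3$.

The same obstacle appears when the ordered alphabet of [2] is closed into a circle, since the DP then has no fixed starting point. The classical instance is to choose $k$ vertices of a convex $n$-gon that span a polygon of maximum perimeter. Boyce, Dobkin, Drysdale, and Guibas [6] solved the case $k=3$ in $O(n\log n)$ time, and [1] gave $O(kn+n\log n)$ for general $k$. Later work improved the dependence on $k$ [7], [8], and Chi and Lian [9] recently achieved $O(n\log n)$ for all $k$. None of these bounds removes the term $n\log n$.

We remove these logarithmic factors. As in [2], neighboring solutions confine the search to small boxes, and SMAWK does the searching. The difference is that we take the neighboring solutions from a random subarray, and enlarge this subarray one coordinate at a time.

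### A. Contributions of This Paper

Our results are listed below and compared with earlier ones in Table I.

1. We solve the plane minima problem in expected linear time for every fixed $d$. This is optimal, even if only the global minimum is required.
2. For a cyclic sum of $d$ Monge matrices, we make the overhead over linear time $O(d)$.
3. Under the QI, we design an optimal cyclic $k$-level sequential quantizer in $O(kn)$ expected time.
4. We obtain the same bound for the maximum-perimeter $k$-gon and for $k$-means on a circle.

**Table I. Previous deterministic bounds and new expected bounds**

| Problem | Previous | This paper |
|---|---|---|
| Plane minima, side $n$, fixed $d\ge3$ | $O(n\log^{d-2}n)$ [4] | $O(n)$ |
| Maximum-perimeter triangle | $O(n\log n)$ [6] | $O(n)$ |
| Maximum-perimeter $k$-gon | $O(n\log n)$ [9] | $O(kn)$ |

The last line is an improvement when $k=o(\log n)$.

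Several tools are borrowed. Monotonicity of minimizers is due to Topkis [10], and interlacing of cyclic optima to Boyce et al. [6]. Filtering by a random sample and backward analysis are standard [11]–[13]. For two-dimensional matrices, sampling was used by Raman and Vishkin [14] in parallel algorithms, and by Chan [15] for staircase matrices. Our contribution is the enlargement step of Section III-A, which applies sampling in higher dimensions.

### B. Organization

Section II collects the basic facts. Section III gives the algorithm for general arrays, and Section IV specializes it to cyclic sums. Section V treats cyclic quantizers, and Section VI gives two geometric applications. Section VII concludes. Longer proofs are in the appendices.

### C. Notations

We write $[m]=\{1,\dots,m\}$, and $a\le b$ for the coordinate-wise order. A *box* is a product $B=B_1\times\cdots\times B_d$ of nonempty sets $B_t\subseteq V_t$, each given as a sorted list. The *size* of the plane minima problem is
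$$N=dn_1+n_2+\cdots+n_d,$$
where the first term accounts for the output.

We use the real RAM. Evaluating an input entry or drawing a uniform random integer takes constant time. All algorithms are always correct, and expectations are over their own random choices.

## II. Preliminaries

To break ties, we say that $a$ *beats* $b$, written $a\prec b$, if $F(a)<F(b)$, or if $F(a)=F(b)$ and $a$ is lexicographically smaller. Every box has a unique *best point* in this order. We store points together with their values.

**Lemma 1** ([10]). *The best point of a box is coordinate-wise at most every minimizer in that box. Suppose boxes $B$ and $B'$ differ only in coordinates where both have a single value, and the value in $B$ is at most the value in $B'$. Then their best points satisfy $a\le a'$.*

*Proof:* By (1), the coordinate-wise minimum of two minimizers in a box is a minimizer. Hence a least minimizer exists, and it is the best point.

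For the second claim, note that $a\wedge a'\in B$ and $a\vee a'\in B'$. Since $F(a\vee a')\ge F(a')$, (1) gives $F(a\wedge a')\le F(a)$. Thus $a\wedge a'$ is a minimizer in $B$, and $a\le a\wedge a'\le a'$. ∎

We use SMAWK [1] in the following form: it finds the leftmost minimum of every row of a $p\times q$ Monge matrix in $O(p+q)$ time.

Our algorithm accesses $F$ through a subroutine for one dimension less.

**Definition 1** (Section routine). A *section* consists of a box $B$ in which one coordinate is *frozen* to a single value, together with another coordinate $t$, called *free*. Solving it means returning, for every $v\in B_t$, the best point of $B$ whose $t$-th coordinate is $v$. Its size is $d|B_t|+\sum_{u\ne t}|B_u|$. A *section routine of cost* $\kappa\ge1$ solves every section in expected time at most $\kappa$ times its size.

## III. Random Sampling for the Plane Minima Problem

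We first show how to double the number of available values in one coordinate. Repeating this step gives the complete algorithm.

### A. Enlarging One Coordinate

Fix a box $S_1\times\cdots\times S_d$ and rename the elements of each list by their ranks. Let $S_1=[m]$, and let $N_S=dm+\sum_{u\ge2}|S_u|$.

Fix also a coordinate $t\ge2$ and a nonempty subset $R\subset S_t$. Let $P(x)$ be the best point in row $x$ when the $t$-th coordinate is restricted to $R$. We call $P$ the *curve* of $R$. By Lemma 1,
$$P(1)\le P(2)\le\cdots\le P(m).$$
Given $P$, our task is to compute the curve of $S_t$.

Add two sentinels by setting $P_u(0)=1$ and $P_u(m+1)=|S_u|$ for $u\ge2$. Measure position along the curve by
$$\pi(x)=dx+\sum_{u\ge2}P_u(x).$$
Then
$$\pi(x+1)-\pi(x)\ge d,\qquad \pi(m+1)-\pi(0)\le2N_S.\tag{2}$$

For $0\le x_1<x_2\le m+1$, let $B[x_1,x_2]$ be the box with rows $[x_1,x_2]\cap[m]$ and with $u$-th coordinate in $[P_u(x_1),P_u(x_2)]$ for $u\ge2$. Its lists satisfy
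$$d|B_1|+\sum_{u\ge2}|B_u|\le\pi(x_2)-\pi(x_1)+2d\le3\big(\pi(x_2)-\pi(x_1)\big).\tag{3}$$

For $v\in S_t$, let $a(x,v)$ be the best point in row $x$ whose $t$-th coordinate is $v$. For a *new* value $v\in S_t\setminus R$, define
$$g(v)=|\{x\in[m]:P_t(x)<v\}|,\qquad I(v)=\{x\in[m]:a(x,v)\prec P(x)\}.$$
Thus $g(v)$ locates $v$ along the curve, and $I(v)$ is the set of rows that $v$ improves.

**Lemma 2.** *Let $v$ be a new value.*

1. *If $0\le x_1\le g(v)<x_2\le m+1$, then $a(x,v)\in B[x_1,x_2]$ for every row $x\in[x_1,x_2]$.*
2. *If $I(v)\neq\emptyset$, then $I(v)=\{x:x^-<x<x^+\}$ for some $0\le x^-\le g(v)<x^+\le m+1$. In particular, $I(v)$ contains $g(v)$ or $g(v)+1$.*

*Proof:* See Appendix A. ∎

Algorithm 1 first tests all new values together against their two adjacent rows. For each value that passes, it finds $I(v)$ by a doubling search.

---

**Algorithm 1** Enlarging coordinate $t$ from $R$ to $S_t$

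**Input:** the curve $P$ of $R$. **Output:** the curve of $S_t$.

1. Compute $\pi$. Compute $g(v)$ for all new $v$ by merging two sorted lists.
2. *// Filter.* For $g=0,\dots,m$ and each $x\in\{g,g+1\}\cap[m]$:
   - Solve the section of $B[g,g+1]$ with the row frozen at $x$ and coordinate $t$ free.
   - Mark each new $v$ with $g(v)=g$ whose returned point beats $P(x)$.
3. *// Extend.* For each marked $v$, set $g\leftarrow g(v)$ and $\beta\leftarrow\pi(g+1)-\pi(g)$, and repeat:
   - Let $x_1$ be the least index with $\pi(g)-\pi(x_1)\le\beta$.
   - Let $x_2$ be the largest index with $\pi(x_2)-\pi(g+1)\le\beta$.
   - Solve the section of $B[x_1,x_2]$ with coordinate $t$ frozen at $v$ and the row free. Record the returned points.
   - Stop if neither $x_1$ nor $x_2$ belongs to $I(v)$. Otherwise double $\beta$.
4. For each row $x$, return the best of $P(x)$ and the points recorded in that row.

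---

The sentinels never belong to $I(v)$. To account for the cost of Step 3, let
$$b(R,v)=\pi(x^+)-\pi(x^-)$$
if $I(v)\ne\emptyset$, and let $b(R,v)=0$ otherwise. A single value can improve every row, but the total cost is small on average.

**Lemma 3.** *If $R$ is a uniformly random subset of $S_t$ with $\lceil|S_t|/2\rceil$ elements, then*
$$\mathbb E\sum_{v\in S_t\setminus R}b(R,v)\le4N_S.$$

*Proof:* See Appendix B. ∎

**Proposition 1.** *Algorithm 1 is correct. With $R$ as in Lemma 3 and a section routine of cost $\kappa$, it runs in $O(\kappa(N_S+d|S_t|))$ expected time.*

*Proof:* By part 1 of Lemma 2, every point that is tested or recorded for $v$ in row $x$ equals $a(x,v)$. In particular, the stopping condition can be evaluated. By part 2, Step 2 marks exactly the values with $I(v)\ne\emptyset$.

In Step 3 we have $x_1\le g<x^+$ and $x_2>g\ge x^-$. The loop therefore stops exactly when $x_1\le x^-$ and $x_2\ge x^+$. At that time $a(x,v)$ has been recorded for all $x\in I(v)$. The best point of row $x$ is either $P(x)$ or some $a(x,v)$ with $x\in I(v)$, so Step 4 returns it.

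Step 1 takes $O(N_S)$ time. Over all gaps $g$, the lists of the boxes $B[g,g+1]$ in coordinate $u\geq 2$ have total length at most $|S_u|+m$. The sections of Step 2 thus have total size $O(N_S+d|S_t|)$.

For a marked $v$, the initial $\beta$ is at most $b(R,v)$, and the loop stops once $\beta\ge b(R,v)$. In each iteration $\pi(x_2)-\pi(x_1)\le3\beta$. Scanning outward finds $x_1$ and $x_2$ in $O(\beta)$ time, and by (3) the section has size at most $9\beta$. The expected cost for $v$, including its share of Step 4, is therefore $O(\kappa\,b(R,v))$. Lemma 3 completes the proof. ∎

### B. The Complete Algorithm

Algorithm 2 starts from a box with a single point and enlarges its coordinates in turn. Ranks are updated whenever a list grows.

---

**Algorithm 2** Plane minima

1. *// Sample.* Set $S_t^0\leftarrow V_t$ for all $t$. Halve each list repeatedly until one element remains, and keep it constant afterwards:
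   - $S_1^{j+1}$ consists of the elements of odd rank in $S_1^j$.
   - For $t\ge2$, $S_t^{j+1}$ is a uniformly random subset of $S_t^j$ with $\lceil|S_t^j|/2\rceil$ elements, chosen independently for different $t$.
2. Let $L=\lceil\log_2\max_tn_t\rceil$. Initialize the curve with the only point of $\prod_tS_t^L$.
3. For $j=L-1,\dots,0$:
   - *// Add rows.* Each row $x\in S_1^j\setminus S_1^{j+1}$ lies between two consecutive old rows or sentinels $g,g+1$. Solve the section with the row frozen at $x$, the other coordinates between $P(g)$ and $P(g+1)$, and coordinate 2 free. Assign the best returned point to $x$.
   - *// Add values.* For $t=2,\dots,d$ with $S_t^j\ne S_t^{j+1}$, enlarge coordinate $t$ from $S_t^{j+1}$ to $S_t^j$ by Algorithm 1.
4. Return the curve.

---

**Theorem 2.** *Given a section routine of cost $\kappa$, Algorithm 2 finds the best point of every row in $O(\kappa dN)$ expected time.*

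*Proof:* See Appendix C. ∎

We can now prove the main result.

**Theorem 3.** *The plane minima of a $d$-dimensional Monge array can be found in $2^{O(d)}d!\,N$ expected time. For fixed $d$, this is $O(n_1+\cdots+n_d)$.*

*Proof:* We show by induction that expected time $c_dN$ suffices, where $c_2=O(1)$ by SMAWK.

Let $d\ge3$. Freezing a coordinate of a box leaves a $(d-1)$-dimensional Monge array. A section is the plane minima problem of this array, with the free coordinate as its rows. The size of that problem is at most the size of the section. By Lemma 1, reordering the coordinates does not change best points.

Hence there is a section routine of cost $O(c_{d-1})$. Theorem 2 gives $c_d\le Cd\,c_{d-1}$ for an absolute constant $C$. ∎

### C. Remarks

Theorem 3 is optimal for fixed $d$. Choose a coordinate $t$ with the longest list and a uniformly random $v^*\in V_t$. Let $F(a)=-1$ if $a_t=v^*$, and $F(a)=0$ otherwise. This array satisfies (1) with equality. Each evaluation tests one candidate for $v^*$, so finding even a global minimizer with probability $2/3$ requires $\Omega(n_t)$ evaluations. Minimizing a submodular function on $[n]^d$ therefore has randomized query complexity $\Theta(n)$ for every fixed $d$.

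It matters that only one coordinate is enlarged at a time. An improved point then uses exactly one new value, and freezing that value leaves a section.

## IV. Reducing the Complexity for Cyclic Sums

The factorial in Theorem 3 comes from solving sections recursively. It disappears for arrays of the form
$$F(a)=\sum_{t=1}^dA_t(a_t,a_{t+1}),\qquad a_{d+1}=a_1,\tag{4}$$
where each $A_t$ is a Monge matrix on $V_t\times V_{t+1}$ and $V_{d+1}=V_1$. These arrays are called cycle-decomposable in [4], [5]. Each summand satisfies (1), so $F$ does as well.

Freezing a coordinate opens the cycle into a path. A section can then be solved by a DP with one SMAWK search per stage, as in [2].

**Lemma 4.** *Arrays of the form (4) have a section routine of cost $O(1)$.*

*Proof:* See Appendix D. ∎

**Theorem 4.** *The plane minima of an array of the form (4) can be found in $O(dN)$ expected time.*

*Proof:* Apply Theorem 2 with the routine of Lemma 4. ∎

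## V. Cyclic Sequential Quantization

Place $n$ symbols on a circle, with indices taken modulo $n$, and let $2\le k\le n$. A *cyclic $k$-level quantizer* is a strictly increasing integer sequence $\lambda=(\lambda_t)_{t\in\mathbb Z}$ with $\lambda_{t+k}=\lambda_t+n$. Level $t$ collects the symbols $\lambda_t+1,\dots,\lambda_{t+1}$. The cost is
$$C(\lambda)=\sum_{t=1}^kw(\lambda_t,\lambda_{t+1}).$$
Here $w(i,j)$ is defined for $i<j\le i+n$, and $w(i+n,j+n)=w(i,j)$. We assume the QI
$$w(i,j)+w(i',j')\le w(i,j')+w(i',j),\qquad i<i'<j<j'\le i+n.\tag{5}$$

Call a quantizer *rooted* if $0$ is one of its thresholds. Rooted quantizers are the sequential quantizers of [2]. Under the QI, the DP of [2] with SMAWK finds an optimal one in $O(kn)$ time. This solution restricts where a global optimum must be sought, as Boyce et al. [6] observed for polygons.

**Lemma 5.** *Let $p$ be an optimal rooted quantizer, indexed so that $p_0=0$. Some optimal cyclic quantizer $\lambda$ satisfies $p_t\le\lambda_t\le p_{t+1}$ for all $t$.*

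*Proof:* See Appendix E. ∎

**Theorem 5.** *Under (5), an optimal cyclic $k$-level quantizer can be found in $O(kn)$ expected time.*

*Proof:* Compute $p$, and let $V_t=\{p_t,\dots,p_{t+1}\}$. Since $V_{k+1}=V_1+n$, we identify these two lists.

For $x\in V_t$ and $y\in V_{t+1}$ with $x<y$, put $A_t(x,y)=w(x,y)$. This is defined because $p_{t+2}\le p_t+n$. The only other entry has $x=y=p_{t+1}$. Give it a sufficiently large value $\Omega$, which can be handled symbolically. This entry lies in the last row and first column, so it occurs only on the larger side of a Monge inequality. Together with (5), this shows that $A_t$ is Monge.

The points of the array (4), with $d=k$, that avoid $\Omega$ are exactly the quantizers with $p_t\le\lambda_t\le p_{t+1}$ for all $t$. By Lemma 5, a global minimizer of this array is an optimal quantizer.

The $k$ lists have total length $n+k$. Rotate the indices so that $V_1$ is the shortest. Then $N\le2(n+k)\le4n$, and Theorem 4 applies. ∎

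## VI. Extremal Polygons and Clustering on a Circle

We first return to the problem of [6]. As usual, Euclidean distances are computed at unit cost.

**Theorem 6.** *Given a convex $n$-gon with its vertices in cyclic order and $3\le k\le n$, one can find $k$ vertices spanning a polygon of maximum perimeter in $O(kn)$ expected time.*

*Proof:* Let $u_i$ be the vertices, indexed modulo $n$, and set $w(i,j)=-\|u_i-u_j\|$. Then $-C(\lambda)$ is the perimeter of the polygon with vertices $u_{\lambda_1},\dots,u_{\lambda_k}$.

Take $i<i'<j<j'\le i+n$. The segments $u_iu_j$ and $u_{i'}u_{j'}$ have a common point. The triangle inequality through that point gives
$$\|u_i-u_{j'}\|+\|u_{i'}-u_j\|\le\|u_i-u_j\|+\|u_{i'}-u_{j'}\|,$$
which is (5). Theorem 5 now applies. ∎

The second application is $k$-means on a circle, that is, quantization of a phase under squared arc-length distortion.

**Theorem 7.** *Given $n$ points on a circle in cyclic order and $2\le k\le n$, one can find $k$ centers on the circle minimizing the sum of squared arc distances to the nearest center in $O(kn)$ expected time.*

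*Proof:* Let the circumference be 1. Unroll the points to a nondecreasing sequence with $\theta_{i+n}=\theta_i+1$, and set
$$w(i,j)=\min_{c\in\mathbb R}\sum_{l=i+1}^j(\theta_l-c)^2.$$
Prefix sums give each value in constant time. This cost satisfies the QI on the line [16], so (5) holds.

Arc distance is at most unrolled distance. Hence the means of the levels of $\lambda$ are centers of cost at most $C(\lambda)$.

Conversely, unroll any $k$ centers periodically and assign each point to its nearest center, breaking ties to the left. This gives a cyclic quantizer with at most $k$ levels whose cost is no larger than that of the centers. Splitting a level does not increase the cost, so we may assume exactly $k$ levels. The two optima therefore coincide, and Theorem 5 applies. ∎

## VII. Conclusion

We have shown that the linear complexity of SMAWK extends, in expectation, to Monge arrays of every fixed dimension. This settles the randomized complexity of the plane minima problem in fixed dimension. It also gives linear expected time, for fixed $k$, for cyclic sequential quantization under the QI, maximum-perimeter $k$-gons, and $k$-means on a circle.

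Three questions are left unresolved. We do not know a deterministic linear-time algorithm, even for $d=3$. For general arrays our dependence on $d$ is factorial, and we do not know whether it can be made polynomial. For $k=\Omega(\log n)$, our polygon bound does not improve on [9].

## Appendix A: Proof of Lemma 2

*Part 1:* If $x_1=0$, the lower bounds defining $B[x_1,x_2]$ hold trivially. Otherwise $P(x_1)=a(x_1,P_t(x_1))$, and $P_t(x_1)<v$ because $x_1\le g(v)$. Lemma 1, applied with coordinates 1 and $t$ frozen, gives $P(x_1)\le a(x,v)$.

If $x_2=m+1$, the upper bounds hold trivially. Otherwise $P_t(x_2)>v$, because $x_2>g(v)$ and $v\notin R$. The same argument gives $a(x,v)\le P(x_2)$.

*Part 2:* Let $P'$ be the curve of $R\cup\{v\}$. Then $P'(x)=a(x,v)$ for $x\in I(v)$, and $P'(x)=P(x)$ for the other rows. Thus $I(v)$ is the set of rows on which the nondecreasing function $P'_t$ equals $v$, so it is an interval. Let $x^-$ and $x^+$ be the indices immediately before and after it.

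If $x^-\ge1$, then $P_t(x^-)=P'_t(x^-)<v$, so $x^-\le g(v)$. If $x^+\le m$, then $P_t(x^+)>v$, so $x^+>g(v)$. Both inequalities also hold at the sentinels.

Finally, if $x^-<g(v)$, then $g(v)\in I(v)$. If $x^-=g(v)$, then $g(v)+1$ is the first element of $I(v)$. ∎

## Appendix B: Proof of Lemma 3

Write $s=|S_t|$ and $r=\lceil s/2\rceil$. Fix a set $R'\subseteq S_t$ with $r+1$ elements. Let $P'$ be its curve and $\pi'$ the corresponding position function. The ranks and sentinels are still those of the whole box.

Take $v\in R'$ and put $R=R'\setminus\{v\}$. As shown in Appendix A,
$$I(v)=\{x\in[m]:P'_t(x)=v\},$$
and the curve of $R$ agrees with $P'$ outside $I(v)$. When $I(v)\neq\emptyset$, it follows that
$$b(R'\setminus\{v\},v)=\pi'(x^+)-\pi'(x^-).$$

The right-hand side is the sum of $\pi'(x+1)-\pi'(x)$ over those $x\in\{0,\dots,m\}$ for which $x$ or $x+1$ lies in $I(v)$. The sets $I(v)$ for $v\in R'$ are disjoint, so each increment is counted for at most two values $v$. By (2),
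$$\sum_{v\in R'}b(R'\setminus\{v\},v)\le2\big(\pi'(m+1)-\pi'(0)\big)\le4N_S.$$

The map $(R,v)\mapsto(R\cup\{v\},v)$ is a bijection from pairs with $|R|=r$ and $v\notin R$ to pairs with $|R'|=r+1$ and $v\in R'$. Therefore
$$\mathbb E\sum_{v\in S_t\setminus R}b(R,v)\le\frac{\binom s{r+1}}{\binom sr}\,4N_S=\frac{s-r}{r+1}\,4N_S\le4N_S.\qquad∎$$

## Appendix C: Proof of Theorem 2

*Correctness:* The invariant is that the stored curve gives the best point of every current row in the current box. It holds initially. By Lemma 1, the best point of a new row lies between those of its neighbors, so adding rows preserves it. By Proposition 1, adding values preserves it as well.

*Complexity:* All sorted samples can be generated in $O(N)$ time by scanning each list. We have $|S_t^j|=\lceil n_t/2^j\rceil$. Throughout round $j$, the current size is therefore at most
$$N_j=2^{-j}N+2d.$$

Consider the enlargement of coordinate $t\ge2$ in round $j$. Condition on $S_t^j$ and on the current lists of all other coordinates. The set $S_t^{j+1}$ is still a uniformly random half of $S_t^j$. By Proposition 1, the expected cost, including the update of ranks, is
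$$O\big(\kappa(N_j+d|S_t^j|)\big)=O\big(\kappa(2^{-j}N+2^{-j}dn_t+d)\big).$$
Coordinate $t$ grows in only $\lceil\log_2n_t\rceil\le n_t$ rounds. Its total expected cost is thus $O(\kappa(N+dn_t))$.

When rows are added, each gap between old rows receives at most one new row. The sections used have total size $O(N_j+d|S_2^j|)$, by the same count as for Step 2 of Algorithm 1. Rows are added in at most $n_1$ rounds, for a total expected cost of $O(\kappa(N+dn_2))$.

Skipping the coordinates that do not grow costs $O(dL)=O(dN)$. Summing over the coordinates gives $O(\kappa dN)$. ∎

## Appendix D: Proof of Lemma 4

Rotate the indices so that coordinate 1 is frozen, say at $z$, and let $t\in\{2,\dots,d\}$ be free. On the lists $B_u$, define
$$f_2(y)=A_1(z,y),\qquad f_{u+1}(y)=\min_{x\in B_u}\big(f_u(x)+A_u(x,y)\big)\quad(2\le u<t),$$
$$h_d(y)=A_d(y,z),\qquad h_u(y)=\min_{x\in B_{u+1}}\big(A_u(y,x)+h_{u+1}(x)\big)\quad(t\le u<d).$$

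The Monge property is preserved by transposition and by adding a function of one index. Hence SMAWK computes each stage, together with its smallest minimizing $x$, in $O(|B_u|+|B_{u+1}|)$ time.

The minimum over points with $t$-th coordinate $y$ is $f_t(y)+h_t(y)$. We recover the best point as follows. Once a coordinate is fixed, the parts of the objective on its two sides are independent. By Lemma 1, the best point takes in coordinate $t-1$ the smallest value that any minimizer takes there, and this is the stored $x$. Its earlier coordinates form the least minimizer given that value. The same holds in coordinate $t+1$.

By induction, following the stored values in both directions yields the best point in $O(d)$ time. The total time is $O(d|B_t|+\sum_u|B_u|)$, as required. ∎

## Appendix E: Proof of Lemma 5

If $\lambda$ and $\mu$ are cyclic quantizers, so are $\lambda\wedge\mu$ and $\lambda\vee\mu$. Moreover,
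$$C(\lambda\wedge\mu)+C(\lambda\vee\mu)\le C(\lambda)+C(\mu).\tag{6}$$
Indeed, in each level the two intervals are either retained, or are strictly nested and exchange their right endpoints. In the second case (5) applies.

Let $\mu$ be optimal, indexed so that $\mu_{-1}<0\le\mu_0$. The quantizer $p\wedge\mu$ is rooted, so its cost is at least $C(p)$. By (6), $\nu=p\vee\mu$ is optimal. It satisfies $\nu\ge p$ and $\nu_{-1}<0$.

Now let $p^+_t=p_{t+1}$, so that $C(p^+)=C(p)$ and $p^+_{-1}=0$. The quantizer $p^+\vee\nu$ is rooted, so its cost is at least $C(p^+)$. By (6), $\lambda=p^+\wedge\nu$ is optimal, and $p\le\lambda\le p^+$. ∎
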